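\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Smallest singular values of random band matrices\\ across the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest singular values of $N\times N$ Gaussian band matrices with a block bidiagonal variance profile of width $W$. Using a transfer operator, we prove a crossover at $W\sim\sqrt N$. For real and complex entries the smallest singular values behave as for a full Gaussian matrix if $W\gg\sqrt N$. If $W$ is proportional to $\sqrt N$, they converge jointly to a limit built from matrix Brownian motions. For complex entries we also find the exact law of the least singular value for all $N$ and $W$, and its limit laws for $W\ll\sqrt N$.
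\end{abstract}

\section{Introduction}

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Given positive integers $n,k,m$, put
\[
W=k+m,\qquad N=nW,\qquad \nu=k-m .
\]
We consider $N\times N$ matrices $X$ with independent centred Gaussian entries in $\mathbb F$, circularly symmetric if $\beta=2$, such that
\begin{equation}\label{model}
\E|X_{ij}|^2=\begin{cases}(2W)^{-1},& k-2W<j-W\lceil i/W\rceil\le k,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
The rows form $n$ groups of size $W$, the columns form groups of sizes $k,W,\dots,W,m$, and each group of rows meets two consecutive groups of columns. All entries in the strip $-m\le j-i\le k$ are random, and all entries with $j-i$ at distance $W$ or more from $[-m,k]$ vanish. Thus $W$ is the bandwidth, and the centre of the band is displaced from the diagonal by $\nu/2$. We keep $\nu$ fixed and denote the singular values of $X$ by $\sigma_1\le\sigma_2\le\cdots$.

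The number $\sigma_1$ controls the conditioning of the banded linear system $Xu=f$. The numbers $\pm\sigma_l$ are also the eigenvalues of the Hermitian matrix with off-diagonal blocks $X$, $X^*$, which models a disordered wire with chiral symmetry.

One-dimensional band matrices were predicted in \cite{CMI,FM} to pass from random matrix behaviour to localization at $W\sim\sqrt N$. In the bulk of a Hermitian band matrix the two sides of this transition are treated in \cite{YY,ER} and \cite{Dr,FZ}. At the threshold, T.~Shcherbina \cite{Sh} found the limit of the second correlation function of characteristic polynomials, and Ghosal and Remy \cite{GR} constructed the limiting eigenvalue process of a Gaussian block model. For the soft edge see \cite{Sod}, and for eigenvalues of non-Hermitian band matrices see \cite{SS,Han1,Han2}.

Here we treat the hard edge, that is, the singular values closest to zero. For a full matrix the answer is classical, and it does not depend on the law of the entries \cite{TV}.

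\begin{theorem}[\cite{Ed,For,RR}]\label{t:old}
Let $\omega_1\le\omega_2\le\cdots$ be the singular values of an $m\times m$ Gaussian matrix over $\mathbb F$ with i.i.d.\ centred entries of variance $1$. As $m\to\infty$, the variables $\sqrt m\,\omega_l$ converge jointly in law to positive variables $x_l$ (the hard edge process). If $\beta=2$, then $\Pp\{x_1^2>x\}=e^{-x}$.
\end{theorem}

Much less is known for band matrices. Polynomial lower bounds on $\sigma_1$ hold when $W$ is proportional to $N$ \cite{Cook}. For narrower bands the bounds of \cite{JJLO,Tik}, which allow general entries and a shift $X-z$, are exponentially small in $N/W$. The closest rigorous work is that of Shapiro \cite{Sha}, who verified the $\sqrt N$ scaling of the localization length at zero energy for the block bidiagonal chain with square blocks. Physicists predict that a long chiral wire has Dyson's singularity at zero energy if the number of channels is odd, and a pseudogap if it is even \cite{BMSA,BMF,AM}; for one channel see \cite{Dy,KV}. To our knowledge, no limit law for the smallest singular values of a band matrix of growing width has been proved at or below the threshold.

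Our purpose is to find these laws for (\ref{model}). Fix $r\ge1$. Let $\Xi_\nu(t)$ be an upper triangular $r\times r$ matrix with independent entries. Above the diagonal they are $\mathbb F$-valued Brownian motions with $\E|\Xi_{\nu,ab}(t)|^2=2t$, and
\[
\Xi_{\nu,aa}(t)=\beta^{-1/2}B_a(t)+\Big(\frac\nu2-a+\frac{\beta+1}{2\beta}\Big)t
\]
with standard real Brownian motions $B_a$. Let $\Pi_\nu$ solve the It\^o equation
\begin{equation}\label{Pi}
d\Pi_\nu=d\Xi_\nu\,\Pi_\nu,\qquad \Pi_\nu(0)=I .
\end{equation}
Take the following independent $r\times r$ objects: $\Pi$ distributed as $\Pi_\nu$; $\Pi'$ distributed as $\Pi_{-\nu}$; a matrix $\mathcal W$ of independent $\mathbb F$-valued Brownian motions of variance $2t$; and $Z_r=\Omega_1\Omega_2^{-1}$, where $\Omega_1,\Omega_2$ are independent standard Gaussian matrices. Let $\cG_r$ be the operator on $L_2([0,\tau];\mathbb F^r)$ with kernel
\begin{equation}\label{Gr}
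\cG_r(t,t')=\frac1{r\tau}\,\Pi(t)\Big(Z_r+\int_0^{t\wedge t'}\Pi(u)^{-1}\,d\mathcal W(u)\,\Pi'(u)^{-*}\Big)\Pi'(t')^* ,
\end{equation}
where $A^{-*}=(A^*)^{-1}$. The main result is the following.

\begin{theorem}\label{t:main}
Let $\beta\in\{1,2\}$, $n\to\infty$ and $2N/W^2\to\tau\in[0,\infty)$.
\begin{enumerate}
\item[(i)] If $\tau=0$, then $\big((N\sigma_l)^{-1}\big)_{l\ge1}\to(x_l^{-1})_{l\ge1}$ in law in $\ell^2$.
\item[(ii)] If $\tau>0$, the decreasing sequence of singular values of $\cG_r$ converges in law in $\ell^2$, as $r\to\infty$, to a sequence $(s_l)$. Almost surely all $s_l$ are positive, and $\big((N\sigma_l)^{-1}\big)_{l\ge1}\to(s_l)_{l\ge1}$ in law in $\ell^2$.
\end{enumerate}
\end{theorem}

For complex entries the law of $\sigma_1$ is given by a transfer operator at every finite size. Let $M=S^{-1/2}G$, where $G$ is a $k\times k$ standard Gaussian matrix and $S$ is an independent $k\times k$ Wishart matrix with $W$ degrees of freedom. On functions of a positive $k\times k$ matrix define
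\[
(K_{k,x}\varphi)(Q)=e^{-x\Tr Q}\,\E\,\varphi(I+M^*QM).
\]
With independent copies $M_j$ of $M$ and the Hilbert--Schmidt norm $\|\cdot\|$, put
\begin{equation}\label{T}
T_k=\sum_{1\le i\le j\le n}\|M_iM_{i+1}\cdots M_{j-1}\|^2 ,
\end{equation}
the empty product being $I$. Then $(K_{k,x}^n1)(I)=\E e^{-xT_k}$. Define $K_{m,x}$ and $T_m$ in the same way with $m\times m$ matrices.

\begin{theorem}\label{t:exact}
Let $\beta=2$.
\begin{enumerate}
\item[(i)] For all $n,k,m\ge1$ and $x\ge0$,
\begin{equation}\label{exact}
\Pp\{2W\sigma_1^2>x\}=(K_{k,x}^n1)(I)\cdot(K_{m,x}^n1)(I).
\end{equation}
In particular, if $\nu=0$, then $\Pp\{\sigma_1\le\varepsilon/N\}\le(1+1/n)\,\varepsilon^2$ for every bandwidth.
\item[(ii)] If $n\to\infty$ and $2N/W^2\to\tau\in(0,\infty)$, then $\Pp\{N^2\sigma_1^2>x\}\to\Phi_\nu(x)\Phi_{-\nu}(x)$, where
\[
\Phi_\nu(x)=\lim_{r\to\infty}\E\exp\Big\{-\frac{x}{r\tau^2}\iint_{0<u<t<\tau}\|\Pi_\nu(t)\Pi_\nu(u)^{-1}\|^2\,du\,dt\Big\}.
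\]
This limit law is not exponential.
\end{enumerate}
\end{theorem}

Reversing the order of the rows and columns changes the sign of $\nu$, so in the last theorem we take $\nu\ge0$. With $\psi$ the digamma function, put
\[
\gamma=\psi(k)-\psi(m+1),\qquad v=\psi'(k)+\psi'(m+1).
\]

\begin{theorem}\label{t:loc}
Let $\beta=2$ and $N/W^2\to\infty$, with $W$ fixed or growing. The following limits hold in law.
\begin{enumerate}
\item[(i)] If $\nu=0$, then $W^2N\log(N/W^2)\,\sigma_1^2$ tends to an exponential variable of mean $1$.
\item[(ii)] If $\nu=1$, then $-\log(W^4\sigma_1^2)/\sqrt{nv}\to\max_{t\le1}|B(t)|$, where $B$ is a standard Brownian motion.
\item[(iii)] If $\nu\ge2$, then $\big(-\log(W^4\sigma_1^2)-n\gamma\big)/\sqrt{nv}$ tends to a standard Gaussian variable.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\beta=2$ and $n\to\infty$. Passing to subsequences in Theorems \ref{t:main}--\ref{t:loc}, we see that Edelman's law $\Pp\{N^2\sigma_1^2>x\}\to e^{-x}$ holds if and only if $W/\sqrt N\to\infty$.
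\end{remark}

\begin{remark}
The band can be centred exactly only if $W$ is even. For odd $W$ the most symmetric choice is $\nu=\pm1$. Since $nv\sim4N/W^2$ for large $W$, below the threshold $\sigma_1$ is polynomially small in the first case, while $-\log(W^2\sigma_1)$ is of order $\sqrt N/W$ in the second. This is the parity effect of \cite{BMSA,BMF}, seen on the least singular value.
\end{remark}

\begin{remark}
The proofs use the Gaussian law and the block structure of (\ref{model}). We do not prove universality in the entries or in the profile, and we do not treat $X-z$ for $z\ne0$.
\end{remark}

The analysis at the threshold resembles that of \cite{Sh}. There the observable is written as a power of a transfer operator, the operator is projected on its slowest modes, and at the threshold the projection equals $1-n^{-1}(\text{Laplacian}+\text{potential})$ to first order, so that its power becomes a semigroup. In our problem the slowest modes correspond to $r$ leading channels, and the Laplacian to the generator of (\ref{Pi}). The state space now grows with $W$, so we justify the projection by a coupling instead of resolvent estimates.

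Several ingredients are borrowed. The reduction in Section 2 is a block version of the bidiagonalization in \cite{DE}, and the passage to the inverse operator follows \cite{RR}. The triangular form of a matrix product goes back to \cite{New}. Products whose length is proportional to their dimension are studied in \cite{ABK,LWW}. The recursion $Q\mapsto I+M^*QM$ is a matrix Kesten recursion \cite{RV,GBL,ABO}. Formula (\ref{FIL}) below is from \cite{FIL}, and a determinantal structure related to that of Section 5 appears in \cite{FLD} for a matrix Schr\"odinger operator.

Section 2 gives a representation of $X^{-1}$ and outlines the proof of Theorem \ref{t:main}. Section 3 contains preliminary results. Sections 4, 5 and 6 prove Theorems \ref{t:main}, \ref{t:exact} and \ref{t:loc}.

Constants $C$ do not depend on $n$ or $W$ and may change from line to line. For $\beta=1$, ``unitary'' means orthogonal. A random matrix is \emph{bi-invariant} if its law is unchanged by left and right multiplication by unitary matrices, and \emph{invariant} if its law is unchanged by unitary conjugation. We write $\chi_d$ for the squared norm of a standard Gaussian vector in $\mathbb F^d$, $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of $A$, and $O_P$, $o_P$ for bounds in probability. Finite sequences are padded with zeros.

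\section{Outline of the proof of Theorem \ref{t:main}}

We first express $X^{-1}$ through two independent matrix products. A \emph{strand} of size $k$ consists of independent $k\times k$ matrices $D_1,G_1,D_2,\dots,G_{n-1},D_n$. Each $G_j$ is standard Gaussian. Each $D_j$ is bi-invariant, and $(D_j^*D_j)^{-1}$ is Wishart with $W$ degrees of freedom. Let $\iota_1,\dots,\iota_n:\mathbb F^k\to\mathbb F^{nk}$ be isometries with orthogonal ranges, and set
\begin{equation}\label{cu}
c_1=\iota_1,\qquad u_j=c_jD_j,\qquad c_{j+1}=\iota_{j+1}+u_jG_j .
\end{equation}
The matrices $M_j=D_jG_j$ have the law of $M$. With $\Pi_{ij}=M_i\cdots M_{j-1}$ we have
\[
c_j=\sum_{i\le j}\iota_i\Pi_{ij},\qquad c_{j+1}^*c_{j+1}=I+M_j^*c_j^*c_jM_j,\qquad T_k=\sum_{j\le n}\|c_j\|^2 .
\]
Thus $c_j^*c_j$ is the Markov chain with transfer operator $K_{k,0}$. Primes will refer to an independent strand of size $m$.

\begin{proposition}\label{p:rep}
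Let $C_j,\widetilde C_j$ ($k\times m$) and $\Omega$ ($m\times m$) be standard Gaussian matrices, independent of each other and of the strands, and let $Z=C_n\Omega^{-1}$. The singular values of $(\sqrt{2W}X)^{-1}$ have the law of those of $\mathcal E-\cG$, where
\begin{align}
\cG&=u_nZ\,c_n'^{\,*}+\sum_{j<n}\big(u_jC_j+u_{j+1}\widetilde C_j\big)u_j'^{\,*},\label{G}\\
\|\mathcal E\|^2&=\sum_{j\le n}\|u_j\|^2+\sum_{j<n}\|u_j'\|^2+\|c_n'\Omega^{-*}\|^2 .\label{Err}
\end{align}
\end{proposition}

\noindent\textit{Proof.} Let $V_0,V_2,\dots,V_{2n}$ be the coordinate spaces of the column groups and $V_1,V_3,\dots,V_{2n-1}$ those of the row groups. The Hermitian matrix $H$ with off-diagonal blocks $\sqrt{2W}X$ and its adjoint is block tridiagonal on $\bigoplus V_b$. Its diagonal blocks vanish, and the blocks $B_b:V_b\to V_{b-1}$ are independent standard Gaussian matrices.

Put $\mathcal P_0=V_0$, $\mathcal N_0=0$, $\mathcal N_b=B_b^*\mathcal P_{b-1}$ and $\mathcal P_b=V_b\ominus\mathcal N_b$. Almost surely $\dim\mathcal P_{b-1}=\dim\mathcal N_b$ is $k$ for odd $b$ and $m$ for even $b$, and $\mathcal P_{2n}=0$. In uniformly chosen orthonormal bases of these spaces,
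\[
B_b=\begin{pmatrix}\mathsf A_b&0\\ \mathsf C_b&\mathsf G_b\end{pmatrix}:\ \mathcal N_b\oplus\mathcal P_b\to\mathcal P_{b-1}\oplus\mathcal N_{b-1}.
\]
The splitting of $V_{b-1}$ is independent of $B_b$, and the splitting of $V_b$ uses only the rows of $B_b$ that belong to $\mathcal P_{b-1}$. Hence all these blocks are independent, and $\mathsf C_b$, $\mathsf G_b$ and $\Omega=\mathsf A_{2n}$ are standard Gaussian. For $b<2n$ the matrix $\mathsf A_b$ is bi-invariant, and $\mathsf A_b\mathsf A_b^*$ is Wishart with $W$ degrees of freedom.

Write $H=H_0+\mathsf C$, where $\mathsf C$ collects the blocks $\mathsf C_b$ and their adjoints. Let $e_b$ be the embedding of $\mathcal P_b$, and let $a_b$ be the restriction of $H_0^{-1}$ to $\mathcal N_b$. Applying $H_0$ to $e_{b-1}$ gives
\[
a_b=(e_{b-1}-a_{b-2}\mathsf G_{b-1})\,\mathsf A_b^{-*},\qquad a_{-1}=a_0=0 .
\]
This is (\ref{cu}), with $a_{2j-1}=u_j$ for $j\le n$, $a_{2j}=u_j'$ for $j<n$, and $a_{2n}=c_n'\Omega^{-*}$. The operator $H_0^{-1}$ interchanges $\bigoplus\mathcal N_b$ and $\bigoplus\mathcal P_b$, while $\mathsf C$ acts within $\bigoplus\mathcal N_b$. So $\mathsf CH_0^{-1}\mathsf C=0$ and
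\[
H^{-1}=H_0^{-1}-H_0^{-1}\mathsf CH_0^{-1}=H_0^{-1}-\sum_{b=2}^{2n}\big(a_{b-1}\mathsf C_ba_b^*+a_b\mathsf C_b^*a_{b-1}^*\big).
\]
The block of $H^{-1}$ from the odd to the even layers is $(\sqrt{2W}X)^{-1}$. The corresponding blocks of the two terms on the right are $\mathcal E$ and $\cG$. \hfill$\Box$

\medskip
Since $(NX)^{-1}=(1+o(1))(n\sqrt k)^{-1}(\sqrt{2W}X)^{-1}$, we have to study $\cG/(n\sqrt k)$. We will see that $\mathcal E$ is negligible on this scale.

The first step is to bring all factors of a strand to triangular form. The first $r$ coordinates then evolve by themselves, and each factor acts on them as $I+O(k^{-1/2})$. Products of order $k$ factors therefore converge to (\ref{Pi}). This locates the threshold at $n\sim k$, that is, at $W\sim\sqrt N$.

The second step is to show that $r$ coordinates suffice. Although $c_j$ has $k$ columns, at the threshold almost all of its norm is carried by a bounded number of singular directions. These directions are uniformly distributed, so the first $r$ columns, multiplied by $\sqrt{k/r}$, reproduce $c_j$ up to a rotation. The rotation is absorbed by the matrices $C_j$, $\widetilde C_j$ and $Z$. After this replacement (\ref{G}) is a Riemann sum for (\ref{Gr}).

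\section{Preliminary results}

The statements about the strand of size $k$ also hold for the other strand, with $k,m$ interchanged and $\nu$ replaced by $-\nu$.

Apply the QR decomposition to the factors successively from the right, starting with $\widehat U_n=I$:
\[
D_j\widehat U_j=U_j\Lambda_j^{-1},\qquad G_{j-1}U_j=\widehat U_{j-1}\widehat\Lambda_{j-1}.
\]
Here $U_j,\widehat U_j$ are unitary and $\Lambda_j,\widehat\Lambda_j$ are upper triangular with positive diagonal. By bi-invariance the triangular matrices are independent. The matrix $\Lambda_j\Lambda_j^*$ is Wishart, so Bartlett's decomposition applies to both families. All their entries are independent, those above the diagonal are standard Gaussian, and
\[
(\Lambda_j)_{aa}^2\sim\chi_{m+a},\qquad(\widehat\Lambda_j)_{aa}^2\sim\chi_{k-a+1}.
\]
Put $R_j=\Lambda_j^{-1}\widehat\Lambda_j$, $\bar c_j=c_jU_j$ and $\bar u_j=u_j\widehat U_j$. Then
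\begin{equation}\label{frames}
\Pi_{ij}U_j=U_iR_i\cdots R_{j-1},\qquad \bar c_j=\sum_{i\le j}\iota_iU_iR_i\cdots R_{j-1},\qquad \bar u_j=\bar c_j\Lambda_j^{-1}.
\end{equation}
The matrix $U_j$ is independent of $\Pi_{ij}$ and $c_j$, and $\widehat U_j$ is independent of $u_j$. Therefore \emph{the Gram matrices of $\Pi_{ij}U_j$, $\bar c_j$ and $\bar u_j$ are invariant}. Also
\begin{equation}\label{mu}
\E M^*M=\E MM^*=k\,\E DD^*=\mu I,\qquad \mu=\frac{k}{m+1-2/\beta}=1+O(k^{-1}).
\end{equation}
Hence for $n\le Ck$ and large $k$,
\begin{equation}\label{norms}
\E\|c_j\|^2\le Ckj,\qquad \E\|u_j\|^2\le Cj .
\end{equation}
We write $A^{(r)}$ for the upper left $r\times r$ corner of $A$. The corner of a product of upper triangular matrices is the product of the corners.

\begin{lemma}\label{l:diff}
Let $r$ be fixed, $k\to\infty$ and $n\le Ck$. The process $t\mapsto R^{(r)}_{n-\lfloor kt\rfloor}\cdots R^{(r)}_{n-1}$, continued by further independent factors, converges in law to $\Pi_\nu$, uniformly on bounded intervals. Moreover $\max_{j\le n}\|\sqrt k\,(\Lambda_j^{(r)})^{-1}-I\|=o_P(1)$.
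\end{lemma}

\noindent\textit{Proof.} In every $L_p$ we have $\sqrt k(\Lambda^{(r)})^{-1}=I+O(k^{-1/2})$, which gives the last claim, and
\[
R^{(r)}=I+k^{-1/2}\big(\widehat\Lambda^{(r)}-\Lambda^{(r)}\big)+O(k^{-1}).
\]
Since $\mathrm{Var}\sqrt{\chi_d}\to1/(2\beta)$, the covariance of $\sqrt k(R^{(r)}-I)$ tends to that of $\Xi_\nu(1)$. The off-diagonal entries of $R$ have mean zero, by conjugation with diagonal sign matrices. Next,
\[
\E\chi_d^{1/2}=\big(d-\tfrac1{2\beta}\big)^{1/2}(1+O(d^{-2})),\qquad \E\chi_d^{-1/2}=\big(d-\tfrac3{2\beta}\big)^{-1/2}(1+O(d^{-2})).
\]
So $k(\E R_{aa}-1)\to\nu/2-a+(\beta+1)/(2\beta)$. Finally, $k\E\|R^{(r)}-I\|^3\to0$. Convergence of the drift and covariance, together with this third moment bound, implies convergence of the Markov chain to the unique solution of (\ref{Pi}) \cite[Section 11.2]{SV}. \hfill$\Box$

\medskip
Let $t_q(A)=\sum_{l>q}s_l(A)^2$. This is the squared distance from $A$ to the matrices of rank at most $q$.

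\begin{lemma}\label{l:rank}
If $n\le Ck$, then
\[
\lim_{q\to\infty}\limsup_{k\to\infty}\ \max_{j\le n}\ k^{-2}\,\E\big\{t_q(c_j)+k\,t_q(u_j)\big\}=0 .
\]
\end{lemma}

\noindent\textit{Proof.} By (\ref{mu}), $k\E t_q(u_j)\le\mu\E t_q(c_j)$, so it suffices to consider $c_j$. Fix $\delta>0$, put $\ell=\lfloor\delta k\rfloor$, and let $Y$ be a product of $\ell$ factors $M_i$.

Let $e_q$ be the $q$th elementary symmetric function of the eigenvalues. After removing at most $q$ eigenvalues of $Y^*Y$, the sum of the others is at least $t_q(Y)$. Hence $t_q(Y)^q\le q!\,e_q(Y^*Y)$. By invariance and (\ref{frames}), all principal $q\times q$ minors of $Y^*Y$ have mean $\prod_{a\le q}(\E R_{aa}^2)^\ell$, where $\E R_{aa}^2=(k-a+1)/(m+a-2/\beta)$. Jensen's inequality gives
\[
k^{-1}\E t_q(Y)\le\prod_{a\le q}(\E R_{aa}^2)^{\ell/q}\longrightarrow e^{\delta(\nu+2/\beta-q)} .
\]
If $j\le\ell$, then $\E\|c_j\|^2\le C\delta k^2$. Otherwise
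\[
c_j=\sum_{j-\ell<i\le j}\iota_i\Pi_{ij}+c_{j-\ell}Y,\qquad Y=\Pi_{j-\ell,j}.
\]
The sum has mean square norm at most $C\delta k^2$. The matrix $c_{j-\ell}$ is independent of $Y$, and $\E c_{j-\ell}^*c_{j-\ell}\le CkI$. Replacing $Y$ by its best approximation of rank $q$, we get $\E t_q(c_j)\le C\delta k^2+Ck\,\E t_q(Y)$. Now let $k\to\infty$, then $q\to\infty$, then $\delta\to0$. \hfill$\Box$

\begin{lemma}\label{l:Om}
Let $\omega_1\le\omega_2\le\cdots$ be the singular values of $\Omega$. For $q\ge2$,
\begin{equation}\label{tail}
\E\sum_{l>q}\omega_l^{-2}\le\frac m{q-1}.
\end{equation}
The matrix $Z$ is bi-invariant, $\|Z\|^2=O_P(k^2)$, and $Z^{(r)}$ has the law of $Z_r$. If $n\le Ck$ and $n\to\infty$, then $\|\mathcal E\|=o_P(n\sqrt k)$.
\end{lemma}

\noindent\textit{Proof.} Delete $q$ columns of $\Omega$. By interlacing, the sum in (\ref{tail}) is at most the trace of the inverse Gram matrix of the remaining columns, whose mean is $(m-q)/(q+1-2/\beta)$. With Theorem \ref{t:old} this gives $\|\Omega^{-1}\|^2=O_P(m)$, and so $\|Z\|^2=O_P(k^2)$.

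Given $\Omega$, the rows of $Z^{(r)}$ are independent Gaussian vectors with covariance $((\Omega\Omega^*)^{-1})^{(r)}$. This is the inverse of an $r\times r$ Wishart matrix with $r$ degrees of freedom, as it is for $Z_r$. Finally, (\ref{Err}) and (\ref{norms}) give $\|\mathcal E\|^2=O_P(n^2+nk)$. \hfill$\Box$

\section{Proof of Theorem \ref{t:main}}

Let $P$ be the projection on the first $r$ coordinates. Part (ii) rests on the following statement.

\begin{theorem}\label{t:key}
Let $n\le Ck$, and let $y$ be one of the matrices $\bar c_j$, $\sqrt k\,\bar u_j$, $j\le n$. There is a random unitary matrix $O$, depending only on $y$ and on independent auxiliary randomness, such that
\[
\E\big\|yO-\sqrt{k/r}\,yP\big\|^2\le\varepsilon(r,k)\,k^2,\qquad\lim_{r\to\infty}\limsup_{k\to\infty}\varepsilon(r,k)=0 .
\]
\end{theorem}

We first deduce the convergence in part (ii). Here $n/k\to\tau>0$. The matrices $C_j,\widetilde C_j,Z$ are bi-invariant and independent of the strands. So the law of $\cG$ does not change if we replace $u_j,u_j',c_n'$ in (\ref{G}) by $\bar u_j,\bar u_j',\bar c_n'$ multiplied by the corresponding matrices $O$. Call the result $\cG$ again. Let $\cG^{[r]}$ be obtained from (\ref{G}) by using instead
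\[
\sqrt{k/r}\,\bar u_jP,\qquad\sqrt{m/r}\,\bar u_j'P,\qquad\sqrt{m/r}\,\bar c_n'P .
\]
For fixed matrices $a,b$ we have $\E\|aC_jb^*\|^2=\|a\|^2\|b\|^2$. Given the singular values of $Z$, the mean of $\|aZb^*\|^2$ is $\|a\|^2\|b\|^2\|Z\|^2/(km)$. Given the strands, the terms of (\ref{G}) are independent and centred. Since the two strands are independent, Theorem \ref{t:key} and (\ref{norms}) yield
\begin{equation}\label{close}
\E\big\{\|\cG-\cG^{[r]}\|^2\,\big|\,(s_l(Z))_l\big\}\le C\varepsilon(r,k)\,k^3\big(1+k^{-2}\|Z\|^2\big).
\end{equation}

Now fix $r$. By (\ref{frames}), $\cG^{[r]}$ is unitarily equivalent to an $n\times n$ array of $r\times r$ blocks, padded with zeros. Put $\Pi_j=R_j^{(r)}\cdots R^{(r)}_{n-1}$ and $\Delta_j=\Pi_j^{-1}\sqrt k(\Lambda_j^{(r)})^{-1}$, and define $\Pi'_j,\Delta'_j$ in the same way, with $\sqrt m$ in place of $\sqrt k$. The block $(i,i')$ is
\begin{multline*}
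\frac{\sqrt m}{r}\,\Pi_i\Big(\Delta_nZ^{(r)}+\frac1{\sqrt m}\sum_{i\vee i'\le j<n}\Delta_jC_j^{(r)}\Delta_j'^{\,*}\\
+\frac1{\sqrt m}\sum_{(i-1)\vee i'\le j<n}\Delta_{j+1}\widetilde C_j^{(r)}\Delta_j'^{\,*}\Big)\Pi_{i'}'^{\,*}.
\end{multline*}
Assign to the site $j$ the time $(n-j)/k$. By Lemma \ref{l:diff} and Skorokhod's representation we may assume that $\Pi_j,\Pi_j',\Delta_j,\Delta'_j$ converge uniformly to $\Pi,\Pi',\Pi^{-1},\Pi'^{-1}$. Realize $C_j^{(r)}/\sqrt k$ and $\widetilde C_j^{(r)}/\sqrt k$ as increments of two independent matrix Brownian motions with sum $\mathcal W$. Doob's inequality, applied conditionally on the strands, shows that the sums converge uniformly in probability to the integral in (\ref{Gr}). By Lemma \ref{l:Om} we may take $Z^{(r)}=Z_r$.

The singular values of a block array are $k$ times those of the integral operator with the corresponding step kernel of mesh $1/k$. The map from an operator to its ordered singular values is a contraction from the Hilbert--Schmidt norm to $\ell^2$. Since $k\sqrt m/(rn\sqrt k)\to1/(r\tau)$, the singular values of $\cG^{[r]}/(n\sqrt k)$ converge in law in $\ell^2$ to those of $\cG_r$.

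Let $\mathcal L_k$ be the law of $((N\sigma_l)^{-1})_l$ and let $\mathcal L^r$ be the law of $(s_l(\cG_r))_l$. Proposition \ref{p:rep}, Lemma \ref{l:Om} and (\ref{close}) show that, in the Prokhorov metric on $\ell^2$,
\[
\lim_{r\to\infty}\limsup_{k\to\infty}d(\mathcal L_k,\mathcal L^r)=0 .
\]
This metric is complete. So $\mathcal L^r$ converges, and $\mathcal L_k$ has the same limit.

\subsection{Proof of Theorem \ref{t:key}}

Fix $q\le r$. Since $y^*y$ is invariant, its eigenvectors can be chosen Haar distributed and independent of its eigenvalues. Let $F$ be the $k\times q$ matrix of the $q$ leading ones, and put $y_q=yFF^*$ and $J=(k/r)F^*PF$. The second and fourth moments of the Haar measure give $\E J=I$ and $\E\|J-I\|^2\le Cq^2/r$.

Write $\sqrt{k/r}\,F^*P=J^{1/2}V$, where $V$ has orthonormal rows, and choose a unitary $O$ with $F^*O=V$. Then
\[
\big\|y_qO-\sqrt{k/r}\,y_qP\big\|=\|yF(I-J^{1/2})V\|\le\|y\|\,\|I-J\| ,
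\]
and the two factors on the right are independent. Moreover $\|(y-y_q)O\|^2=t_q(y)$ and $(k/r)\E\|(y-y_q)P\|^2=\E t_q(y)$. Hence
\[
\E\big\|yO-\sqrt{k/r}\,yP\big\|^2\le Cq^2r^{-1}\E\|y\|^2+6\,\E t_q(y).
\]
Take $q=\lfloor r^{1/4}\rfloor$ and apply (\ref{norms}) and Lemma \ref{l:rank}. \hfill$\Box$

\subsection{Positivity of the limit}

Fix $l$. We show that $s_l(\cG)/k^{3/2}$ is bounded away from zero in probability.

By Lemma \ref{l:diff}, $(\bar u_n^*\bar u_n)^{(l)}$ converges in law to the positive definite matrix $\int_0^\tau\Pi^*\Pi\,dt$ (with $r=l$). Remove from $\bar u_n$ its $l-1$ largest singular values. The removed part annihilates a unit vector in the span of the first $l$ coordinates. So the least eigenvalue of $(\bar u_n^*\bar u_n)^{(l)}$ is at most the squared norm of the first $l$ columns of the remainder. Given the singular values, that squared norm has mean $l\,t_{l-1}(u_n)/k$. Thus $t_{l-1}(u_n)/k$ is bounded below in probability. Since $s_l(u_n)^2\ge(t_{l-1}(u_n)-t_q(u_n))/q$ for $q\ge l$, Lemma \ref{l:rank} shows the same for $s_l(u_n)^2/k$.

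Write $\Omega^{-1}=\sum_a\omega_a^{-1}f_ag_a^*$, where $(f_a)$, $(g_a)$ are Haar bases independent of each other and of $(\omega_a)$. Put $w=c_n'\Omega^{-*}$. The Gram matrix of $c_n'g_1,\dots,c_n'g_l$ has the law of $(\bar c_n'^{\,*}\bar c_n')^{(l)}$, which after division by $k$ converges to $\int_0^\tau\Pi'^*\Pi'\,dt$. With Theorem \ref{t:old}, it follows that $s_l(w)/k$ is bounded below in probability.

Finally, $\cG$ is the sum of $u_nC_nw^*$ and terms that do not involve $C_n$. Compress it to the $l$ leading left singular vectors of $u_n$ and of $w$. This gives
\[
s_l(\cG)\ge s_l(u_n)\,s_l(w)\,s_l(C+C_0),
\]
where $C$ is an $l\times l$ standard Gaussian matrix independent of $C_0$. The distance from a column of $C+C_0$ to the span of the others is the modulus of a shifted standard Gaussian variable. So $s_l(C+C_0)$ is bounded below in probability, uniformly in $C_0$. Part (ii) is proved.

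\subsection{The case $\tau=0$}

Now $n/k\to0$. By (\ref{norms}) the sum over $j<n$ in (\ref{G}) has mean square norm $O(n^3)=o(n^2k)$. With the notation above, the remaining term is
\[
u_nZc_n'^{\,*}=\sum_a\omega_a^{-1}(u_nC_nf_a)(c_n'g_a)^* .
\]
By (\ref{norms}) and (\ref{tail}), the part with $a>q$ has mean square norm at most $Cn^2k/(q-1)$.

Fix $q$. Lemma \ref{l:diff} gives $\max_i\|R_i^{(q)}\cdots R_{n-1}^{(q)}-I\|=o_P(1)$, and likewise for the other strand. Hence $(\bar c_n'^{\,*}\bar c_n')^{(q)}$ and $k(\bar u_n^*\bar u_n)^{(q)}$ both equal $n(I+o_P(1))$. The Gaussian matrix $C_n(f_1,\dots,f_q)$ is a uniformly distributed orthonormal frame times $\sqrt k(I+o_P(1))$. So each of the families $(u_nC_nf_a)_{a\le q}$ and $(c_n'g_a)_{a\le q}$ has Gram matrix $n(I+o_P(1))$.

The part with $a\le q$ therefore has singular values $n\omega_a^{-1}(1+o_P(1))$. Divide by $n\sqrt k$, use Theorem \ref{t:old} and Lemma \ref{l:Om}, and let $q\to\infty$. This proves part (i). \hfill$\Box$

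\section{Proof of Theorem \ref{t:exact}}

From now on $\beta=2$. For $\xi\in(0,\infty)^p$, identified with a diagonal matrix, let $|\xi|=\sum\xi_a$. Let $\mathsf W_d(\xi,\cdot)$ be the law of the spectrum of $\xi^{-1/2}S\xi^{-1/2}$, where $S$ is a $p\times p$ Wishart matrix with $d\ge p$ degrees of freedom. This matrix has density proportional to $(\det\xi)^d(\det A)^{d-p}e^{-\Tr\xi A}$ on $A>0$. Therefore, for $E>0$,
\begin{align}
\mathsf W_d(\xi,d\zeta)&=\mathrm{const}\cdot\prod_a(\xi_a\zeta_a)^{d-p}\,\mathsf W_p(\xi,d\zeta),\label{W1}\\
\int_{\zeta>E}\varphi(\zeta-E)\,\mathsf W_p(\xi,d\zeta)&=e^{-E|\xi|}\int\varphi(\zeta)\,\mathsf W_p(\xi,d\zeta).\label{W2}
\end{align}
Put $h(\xi,\eta)=\prod_{a,b}(1+\xi_a/\eta_b)$.

\begin{lemma}\label{l:step}
Let $Y$ be a $W\times W$ Hermitian matrix with $p$ positive eigenvalues $\xi$ and $W-p$ negative eigenvalues $-\eta$. Let $B$ be standard Gaussian and $Y'=E-B^*Y^{-1}B$.
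\begin{enumerate}
\item[(a)] Let $B$ be $W\times W$. On the event that $Y'$ has $p$ negative eigenvalues $-\eta'$, the law of $\eta'$ and of the positive eigenvalues $\xi'$ is
\[
\kappa\,e^{-E|\xi|}\,\frac{h(\xi',\eta')}{h(\xi,\eta)}\,\mathsf W_W(\xi,d\eta')\,\mathsf W_{W-p}(\eta,d(\xi'-E)),
\]
where $\kappa$ depends only on $p$ and $W$.
\item[(b)] If $B$ is $W\times p$, then $\Pp\{Y'<0\}=e^{-E|\xi|}/h(\xi,\eta)$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} (a) Let $y_1,\dots,y_W$ be real, nonzero and distinct, and let $\Delta$ denote the Vandermonde determinant. By \cite{FIL}, the eigenvalues $z$ of $B^*yB$ have density
\begin{equation}\label{FIL}
\mathrm{const}\cdot\frac{\Delta(z)}{\Delta(y)}\det\big(|y_b|^{-1}e^{-z_a/y_b}\mathbf 1_{z_a/y_b>0}\big)_{a,b=1}^W ,
\end{equation}
with a constant depending only on $W$. Indeed, $\E e^{i\Tr\theta B^*yB}=\prod_{a,b}(1-i\theta_ay_b)^{-1}$ for diagonal $\theta$. The Harish-Chandra--Itzykson--Zuber, Andr\'eief and Cauchy formulas give the same Fourier transform for an invariant matrix with eigenvalue density (\ref{FIL}).

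Take $y=(-1/\xi,1/\eta)$ and write $z=(-\zeta,\zeta')$ with $\zeta,\zeta'>0$. The determinant in (\ref{FIL}) splits into two blocks. Comparing each block with (\ref{FIL}) in dimensions $p$ and $W-p$, we find that $(\zeta,\zeta')$ has law
\[
\mathrm{const}\cdot\frac{\prod_{a,b}(\zeta_a+\zeta'_b)}{\prod_{a,b}(\xi_a+\eta_b)}\,\prod_a\xi_a^{W-p}\prod_b\eta_b^{\,p}\ \mathsf W_p(\xi,d\zeta)\,\mathsf W_{W-p}(\eta,d\zeta').
\]
By continuity this holds also when some eigenvalues of $Y$ coincide. The event in question is $\{\zeta>E\}$. On it $\eta'=\zeta-E$ and $\xi'=\zeta'+E$, so $\zeta_a+\zeta_b'=\eta_a'+\xi_b'$. Now apply (\ref{W2}) and then (\ref{W1}).

(b) Split $B$ into a $p\times p$ block $B_+$ and the rest $B_-$. We need the probability that $B_+^*\xi^{-1}B_+>A$, where $A=E+B_-^*\eta^{-1}B_-$. Since $A$ is invariant and independent of $B_+$, we may replace the left side by $\xi^{-1/2}B_+B_+^*\xi^{-1/2}$, which has the same spectrum. Its density is proportional to $e^{-\Tr\xi(\cdot)}$ on the positive matrices. So the probability is $\E e^{-\Tr\xi A}=e^{-E|\xi|}/h(\xi,\eta)$. \hfill$\Box$

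\medskip
\noindent\textit{Proof of (i).} Put $E=\sqrt x>0$. The successive Schur complements of $E-H$ are
\[
Y_0=EI_k,\qquad Y_b=E-B_b^*Y_{b-1}^{-1}B_b,\qquad1\le b\le2n .
\]
They are almost surely invertible, and their spectra form a Markov chain. Let $n_b$ be the number of negative eigenvalues of $Y_b$. By Sylvester's law of inertia, $2W\sigma_1^2>x$ if and only if $\sum n_b=N$.

The number $n_b$ cannot exceed the number of positive eigenvalues of $Y_{b-1}$, so
\begin{equation}\label{inert}
n_{b-1}+n_b\le\dim V_{b-1}.
\end{equation}
Summing (\ref{inert}) over even $b$ gives $\sum n_b\le N$. Summing over odd $b$ and adding $n_{2n}\le m$ gives the same bound. Hence $\sum n_b=N$ if and only if (\ref{inert}) is an equality for every $b$.

On this event let $\xi^b$ and $-\eta^b$ be the positive and negative eigenvalues of $Y_b$. In the first step $\xi^0=(E,\dots,E)\in\mathbb R^k$, $\xi^1=(E,\dots,E)\in\mathbb R^m$, and $\eta^1+E$ is the spectrum of $B_1B_1^*/E$. By (\ref{W1}) and (\ref{W2}), the law of $\eta^1$ on the event $n_1=k$ is
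\[
e^{-E|\xi^0|}\,h(\xi^1,\eta^1)\,\mathsf W_W(\xi^0,d\eta^1).
\]
The steps $2\le b<2n$ are given by Lemma \ref{l:step}(a), and the last step by Lemma \ref{l:step}(b). In the product all factors $h$ cancel. We obtain
\[
\Pp\{2W\sigma_1^2>x\}=\kappa'\,\widehat\E\exp\Big\{-E\sum_{b=0}^{2n-1}|\xi^b|\Big\},
\]
where $\kappa'$ does not depend on $E$. Under $\widehat\E$, given the past, $\eta^b$ and $\xi^b-E$ are independent, with laws $\mathsf W_W(\xi^{b-1},\cdot)$ and $\mathsf W_p(\eta^{b-1},\cdot)$, where $p$ is the length of $\eta^{b-1}$.

Thus $(\xi^{2j})_j$ and $(\xi^{2j+1})_j$ are independent Markov chains. One step of either chain replaces $\xi$ by the spectrum of $E+M^*\xi M$, with $M$ of size $k$ or $m$ respectively. So $\xi^{2j-2}/E$ and $\xi^{2j-1}/E$ evolve as the spectra of $c_j^*c_j$ and $c_j'^{\,*}c_j'$, and the expectation equals $\E e^{-xT_k}\,\E e^{-xT_m}$. Letting $x\to0$ shows that $\kappa'=1$. This proves (\ref{exact}).

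If $\nu=0$, then $\mu=1$ and $\E(T_k+T_m)=Wn(n+1)/2$. The stated bound follows from $1-e^{-t}\le t$. \hfill$\Box$

\medskip
\noindent\textit{Proof of (ii).} By Theorem \ref{t:key}, the variable $(T_k/k^3)^{1/2}$ differs from
\[
\Big(\frac1{rk^2}\sum_j\|\bar c_jP\|^2\Big)^{1/2}=\Big(\frac1{rk^2}\sum_{i\le j}\|R_i^{(r)}\cdots R_{j-1}^{(r)}\|^2\Big)^{1/2}
\]
by at most $C\varepsilon(r,k)^{1/2}$ in $L_2$. By Lemma \ref{l:diff}, the expression in brackets converges in law to $r^{-1}\iint_{0<u<t<\tau}\|\Pi_\nu(t)\Pi_\nu(u)^{-1}\|^2du\,dt$. As in Section 4, these integrals have a limit in law $\mathcal T_\nu$ as $r\to\infty$, and $T_k/k^3\to\mathcal T_\nu$. Since $2Wk^3/N^2\to\tau^{-2}$, the convergence in (ii) follows from (\ref{exact}).

By uniqueness of Laplace transforms, it remains to show that $\mathcal T_\nu$ is not constant. Put $Y_{ij}=\|\Pi_{ij}\|^2/k$, so that $T_k=k\sum_{i\le j}Y_{ij}$. By (\ref{mu}), for $i\le i'\le j'\le j$,
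\begin{equation}\label{cond}
\E\{Y_{ij}\mid M_{i'},\dots,M_{j'-1}\}=\mu^{(j-i)-(j'-i')}\,Y_{i'j'} .
\end{equation}
Hence the covariance of two of the variables $Y_{ij}$ is a power of $\mu$ times the variance of the one formed by their common factors.

For an invariant $k\times k$ matrix $A$ we have
\[
2\E(\Tr A)^2=k(k+1)\,\E A_{11}^2+k(k-1)\,\E\det A^{(2)} .
\]
Apply this to the Gram matrix of $\Pi_{ij}U_j$, with $\ell=j-i$ and $\ell/k\to t$. By (\ref{frames}),
\[
\E Y_{ij}^2=\frac{k+1}{2k}\Big(\frac{k(k+1)}{m(m-1)}\Big)^{\ell}+\frac{k-1}{2k}\Big(\frac{k(k-1)}{m(m+1)}\Big)^{\ell}\longrightarrow e^{2\nu t}\cosh2t,
\]
whereas $(\E Y_{ij})^2\to e^{2\nu t}$. So $\mathrm{Var}(T_k/k^3)$ has a positive limit. Jensen's inequality gives $\E Y_{ij}^4\le(\E R_{11}^8)^\ell\le C$. The fourth moments of $T_k/k^3$ are thus bounded, and $\mathrm{Var}\,\mathcal T_\nu>0$. \hfill$\Box$

\section{Proof of Theorem \ref{t:loc}}

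By (\ref{exact}), $2W\sigma_1^2$ has the law of $\mathbf e/(T_k+T_m)$, where $\mathbf e$ is exponential of mean $1$ and the three variables are independent. In this section $\tau=n/k\to\infty$, and no constant depends on $k$.

We compare $T_k$ with the random walk $S_j=\sum_{l<j}\log(R_l)_{11}^2$. Its steps have the law of $\log(\chi_k/\chi_{m+1})$, with mean $\gamma=O(1/k)$ and variance $v\asymp1/k$, and
\begin{equation}\label{mgf}
\E R_{11}^{2p}=\frac{\Gamma(k+p)\,\Gamma(m+1-p)}{\Gamma(k)\,\Gamma(m+1)} .
\end{equation}

\begin{lemma}\label{l:rho}
Let $\rho_{ij}=e^{S_j-S_i}/Y_{ij}$. Conditionally on the singular values of $\Pi_{ij}$,
\[
\E\rho_{ij}=1,\qquad\E\rho_{ij}^{-1/2}\le\sqrt\pi,\qquad\E\rho_{ij}^{\,p}\ge1/2\quad(0<p\le1).
\]
\end{lemma}

\noindent\textit{Proof.} By (\ref{frames}), $e^{S_j-S_i}$ is the $(1,1)$ entry of an invariant matrix with trace $kY_{ij}$. So, conditionally, $\rho_{ij}$ is a fixed convex combination of the variables $k|e_a|^2$, where $e$ is uniform on the unit sphere of $\mathbb C^k$. Apply Jensen's inequality and the formula $\E(k|e_1|^2)^p=k^p\Gamma(1+p)\Gamma(k)/\Gamma(k+p)$. \hfill$\Box$

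\medskip
Divide $\{1,\dots,n\}$ into consecutive intervals $I_0,I_1,\dots$ of length $k$, the last one possibly shorter. Put
\[
\Theta_{ab}=k^{-2}\sum_{i\in I_a,\ j\in I_b,\ i\le j}Y_{ij},\qquad\text{so that}\qquad T_k/k^3=\sum_{a\le b}\Theta_{ab}.
\]
Let $Y^{ab}=Y_{(a+1)k,\,bk}$ for $a<b$, and $Y^{aa}=1$. Since $\mu^{2k}\le C$, formula (\ref{cond}) gives
\begin{equation}\label{core}
\E\{\Theta_{ab}\mid Y^{ab}\}\le CY^{ab}.
\end{equation}

\begin{lemma}\label{l:draw}
Let $\nu\ge1$ and $S^*=\max_{i\le j\le n}(S_j-S_i)$. With probability tending to $1$,
\[
|\log(T_k/k^3)-S^*|\le C\log\tau .
\]
\end{lemma}

\noindent\textit{Proof.} There are $O(\tau^2)$ pairs $(a,b)$. By (\ref{core}), Lemma \ref{l:rho} and Markov's inequality, outside an event of probability $O(1/\tau)$ we have for all of them
\[
\Theta_{ab}\le\tau^3Y^{ab},\qquad Y^{ab}\le\tau^6e^{S^*},\qquad k^{-2}\sum_{i\in I_a,\,j\in I_b,\,i\le j}\rho_{ij}\le\tau^3 .
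\]
The first two bounds give $T_k/k^3\le C\tau^{11}e^{S^*}$. The third bound and the concavity of the logarithm give, for intervals of full length with $a<b$,
\begin{equation}\label{low}
\log\Theta_{ab}\ge k^{-2}\sum_{i\in I_a,\,j\in I_b}(S_j-S_i)-3\log\tau .
\end{equation}
By (\ref{mgf}), $\E R_{11}^{\pm1}\le e^{C/k}$. Doob's inequality yields $\Pp\{\max_{l\le4k}|S_{i+l}-S_i|>x\}\le Ce^{-x/2}$. So, outside another event of probability $O(1/\tau)$, we have $|S_j-S_i|\le8\log\tau$ whenever $|i-j|\le3k$. Choose full intervals $I_a,I_b$ with $a<b$ that lie within distance $3k$ of the two points at which $S^*$ is attained. Then (\ref{low}) gives the lower bound. \hfill$\Box$

\medskip
\noindent\textit{Proof of (ii) and (iii).} For the other strand $\mu=m/k<1$, so $\E T_m\le mnk/\nu\le k^3\tau$. Since $S^*\ge0$, Lemma \ref{l:draw} gives, for a suitable coupling,
\[
-\log(W^4\sigma_1^2)=S^*+O_P(\log\tau),\qquad\log\tau=o(\sqrt{nv}).
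\]
The centred steps of $S$ have fourth moments $O(v^2)$. By the invariance principle, $(S_{\lceil nt\rceil}-nt\gamma)/\sqrt{nv}$ converges to $B(t)$.

If $\nu=1$, then $\gamma=0$ and $S^*/\sqrt{nv}\to\max_{u\le t\le1}(B(t)-B(u))$. By L\'evy's theorem this has the law of $\max_{t\le1}|B(t)|$.

If $\nu\ge2$, then $n\gamma/\sqrt{nv}\asymp\sqrt\tau\to\infty$. Hence both terms on the right of
\[
0\le S^*-S_n\le\max_i(-S_i)+\max_j(S_j-S_n)
\]
are $o_P(\sqrt{nv})$, and (iii) follows from the central limit theorem for $S_n$. \hfill$\Box$

\medskip
\noindent\textit{Proof of (i).} Now $k=m$ and $\mu=1$. It suffices to prove that $T_k/(k^3\tau\log\tau)\to1$ in probability, because then $2W(T_k+T_m)=(1+o_P(1))W^2N\log(N/W^2)$.

By (\ref{mgf}), the function $\phi(p)=\log\E R_{11}^{2p}$ satisfies $\phi(1)=0$, $\phi'(1)=1/k$ and $\phi''\le C/k$ on $[1/2,3/2]$. With Lemma \ref{l:rho} this gives
\begin{equation}\label{frac}
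\E Y_{ij}^{1+u}\le2\exp\big\{(u+Cu^2)(j-i)/k\big\},\qquad|u|\le1/2 .
\end{equation}
Fix $\delta\in(0,1)$ and put $L_\pm=\lfloor(1\pm\delta)\log\tau\rfloor$. Split $\sum\Theta_{ab}$ into $\Sigma_1+\Sigma_2+\Sigma_3$, according to whether $b-a\le L_-$, $L_-<b-a\le L_+$, or $b-a>L_+$. We have $\E\Theta_{ab}\le1$, with equality for full intervals with $a<b$. So
\[
\E\Sigma_1=(1-\delta+o(1))\,\tau\log\tau,\qquad\E\Sigma_2\le(2\delta+o(1))\,\tau\log\tau .
\]

The variables $\sum_{0\le d\le L_-}\Theta_{a,a+d}$ are independent when $a$ runs over one residue class modulo $L_-+1$. For independent centred variables and $0<u\le1$ one has $\E|\sum\zeta_i|^{1+u}\le2\sum\E|\zeta_i|^{1+u}$ \cite{BE}. Applying this in each class and using (\ref{frac}), we get
\[
\big(\E|\Sigma_1-\E\Sigma_1|^{1+u}\big)^{1/(1+u)}\le C\log^2\tau\cdot\tau^{(1+(1-\delta)(u+Cu^2))/(1+u)} .
\]
For small $u=u(\delta)>0$ the right side is $o(\tau)$.

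For $\Sigma_3$ we use the subadditivity of $t\mapsto t^{1-u}$, then Jensen's inequality with (\ref{core}), and then (\ref{frac}):
\[
\E\Sigma_3^{1-u}\le C\sum_{b-a>L_+}\E(Y^{ab})^{1-u}\le C_u\,\tau^{1-(1+\delta)(u-Cu^2)} .
\]
For small $u=u(\delta)>0$ this is $o(\tau^{1-u})$, so $\Sigma_3=o_P(\tau)$. Finally, $\Pp\{\Sigma_2>\sqrt\delta\,\tau\log\tau\}\le2\sqrt\delta+o(1)$. Letting $\delta\to0$ completes the proof. \hfill$\Box$

\end{document}
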